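\documentclass[12pt]{amsart}
\usepackage{amssymb,geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bl}{\bar\lambda}
\newcommand{\bk}{\bar\kappa}

\begin{document}

\title[Hypercontractivity of finite probability spaces]{The optimal forward and reverse hypercontractive constants for all finite probability spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a probability measure on a finite set whose least atom has mass $\lambda<1/2$. For all $1<p<q<\infty$, we prove that the optimal hypercontractive constant of the noise operator on $L^p(\mu)$ is
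\[
\sigma_{p,q}(\mu)=\frac{(1-y)(\lambda+(1-\lambda)x)}{(1-x)(\lambda+(1-\lambda)y)},
\]
where $(x,y)$ is the {\it only} solution in $(0,1)^2$ of an explicit system of two equations depending on $p,q,\lambda$. This extends the theorem of Cao, Fan, Han, Qiu and Wang from $\mathbb{Z}_3$ to every finite probability space, and proves their conjecture that the constant {\it depends only on the least atom}. We also show that it increases strictly with $\lambda$, and we find all extremizers.

The same system determines the optimal {\it reverse} constants for all $-\infty<q<p<1$, and both kinds of constants for the negative parameters at which the noise operator preserves positivity. A variant of it covers every pair of Bernoulli random variables. The proofs rest on a variational problem in which the masses are allowed to move, and on the negativity of a Schwarzian derivative.
\end{abstract}

\maketitle
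\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main results}
Let $(\Omega,\mu)$ be a finite probability space with at least two points, all of positive mass. Write
\[
\lambda=\min_{\omega\in\Omega}\mu(\{\omega\})\in(0,1/2],\qquad \bl=1-\lambda,\qquad \theta=\lambda/\bl .
\]
The noise operator
\[
T_rf=\E f+r(f-\E f)
\]
preserves positivity exactly when $-\theta\le r\le1$. For $f>0$ and real $s\ne0$, put $\|f\|_s=(\E f^s)^{1/s}$, and put $\|f\|_0=\exp\E\log f$.

We call $(p,q)$ {\it admissible} if it lies in the {\it forward range} $1<p<q<\infty$ or in the {\it reverse range} $-\infty<q<p<1$. The operator $T_r$ is $(p,q)$-hypercontractive if
\begin{equation}\label{eq-hyper}
\begin{aligned}
\|T_rf\|_q&\le\|f\|_p&&\text{for all } f:\Omega\to\mathbb{C}&&\text{(forward range)},\\
\|T_rf\|_q&\ge\|f\|_p&&\text{for all } f:\Omega\to(0,\infty)&&\text{(reverse range)}.
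\end{aligned}
\end{equation}
The problem is to find the largest such $r\in[0,1]$, denoted by $\sigma_{p,q}(\mu)$. For the two-point space with masses $\lambda,\bl$ we write $\sigma_{p,q}(\lambda)$. Throughout,
\[
\gamma=\sqrt{(p-1)/(q-1)}\in(0,1),\qquad p^*=p/(p-1).
\]

The following results are known.
\begin{itemize}
\item $\sigma_{p,q}(1/2)=\gamma$, by Bonami \cite{Bonami}, Beckner \cite{Beckner} and Gross \cite{Gross} in the forward range, and by Borell \cite{Borell} in the reverse range.
\item For $p=2$ or $q=2$, Oleszkiewicz \cite{Ole} computed $\sigma_{p,q}(\lambda)$, and Wolff \cite{Wolff} showed that $\sigma_{p,q}(\mu)=\sigma_{p,q}(\lambda)$. For general forward exponents, Wolff reduced the problem to two-valued functions.
\item In the reverse range, Mossel, Oleszkiewicz and Sen \cite{MOS} proved lower bounds independent of $\mu$, such as $\sigma_{p,q}(\mu)\ge\gamma^2$.
\item Cao, Fan, Han, Qiu and Wang \cite[Theorem 1.2]{CFHQW} determined $\sigma_{p,q}(\mu)$ in the whole forward range for the uniform measure on $\mathbb{Z}_3$, where $T_r$ is the word-length dilation. For the word-length problem on $\mathbb{Z}_n$ with $n\ge4$, see \cite{FI,Yao}.
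\end{itemize}

The description in \cite{CFHQW} uses a system of equations. Let $M_s(\lambda,x)=(\lambda+\bl x^s)^{1/s}$, with $M_0(\lambda,x)=x^{\bl}$. The system is
\begin{equation}\label{eq-system}
\left\{
\begin{aligned}
&\frac{M_p(\lambda,x)}{\lambda+\bl x}=\frac{M_q(\lambda,y)}{\lambda+\bl y},\\
&\frac{(1-x)(1-x^{p-1})}{\lambda+\bl x^p}=\frac{(1-y)(1-y^{q-1})}{\lambda+\bl y^q}.
\end{aligned}
\right.
\end{equation}
By a solution we always mean one with $x,y\in(0,\infty)\setminus\{1\}$, and we attach to it the number
\[
R(x,y)=\frac{(1-y)(\lambda+\bl x)}{(1-x)(\lambda+\bl y)}.
\]
The main theorem of \cite{CFHQW} says that, for $\lambda=1/3$ and forward exponents, \eqref{eq-system} has a unique solution in $(0,1)^2$, and that $R(x,y)$ is the constant of $\mathbb{Z}_3$. That paper also derives \eqref{eq-system} for two-point spaces with any bias, leaving uniqueness to an unpublished document. It observes numerically that $\sigma_{p,q}(\lambda)$ increases with $\lambda$. It conjectures that $\sigma_{p,q}(\mu)=\sigma_{p,q}(\lambda)$ for every $\mu$ and all forward exponents, and proves this for $q=p^*$; see \cite[\S1.2]{CFHQW}. A remark there indicates the same formula for $\mathbb{Z}_3$ when $0<q<p<1$.

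We keep the following term from \cite{CFHQW}.

\begin{definition*}
A {\it nontrivial critical extremizer} is a non-constant function that gives equality in \eqref{eq-hyper} at $r=\sigma_{p,q}(\mu)$.
\end{definition*}

Our main result covers every finite space and every admissible pair.

\begin{theorem}\label{thm-main}
Let $(p,q)$ be admissible, and let the least atom of $\mu$ have mass $\lambda$. Then
\[
\sigma_{p,q}(\mu)=\sigma_{p,q}(\lambda).
\]
Moreover, with $Q=(0,1)^2\cup(1,\infty)^2$, the following hold.
\begin{enumerate}
\item Suppose that $\lambda=1/2$, or that $p<1$ and $(1-p)(1-q)=1$. Then $\sigma_{p,q}(\mu)=\gamma$, the system \eqref{eq-system} has no solution in $Q$, and there is no nontrivial critical extremizer.
\item In all other cases, \eqref{eq-system} has exactly one solution $(x,y)$ in $Q$, and
\[
\sigma_{p,q}(\mu)=R(x,y)<\gamma .
\]
The solution lies in $(1,\infty)^2$ if $p<1$ and $(1-p)(1-q)>1$, and in $(0,1)^2$ otherwise. Up to scalar multiples, the nontrivial critical extremizers are exactly the functions
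\[
f_{\omega,x}=\mathbf 1_{\{\omega\}}+x\mathbf 1_{\Omega\setminus\{\omega\}},\qquad \mu(\{\omega\})=\lambda .
\]
\item The function $\lambda\mapsto\sigma_{p,q}(\lambda)$ is strictly increasing on $(0,1/2]$, unless $p<1$ and $(1-p)(1-q)=1$.
\end{enumerate}
\end{theorem}

In the forward range, Theorem~\ref{thm-main} proves the conjecture just described and the observed monotonicity. It contains the theorem for $\mathbb{Z}_3$, which we do not use, and its proof needs no computer algebra.

\begin{remark*}
Both inequalities in \eqref{eq-hyper} tensorize (see \cite{Donnell,MOS}). On a product of finite spaces with least atoms $\lambda_1,\dots,\lambda_N$, the optimal constant for $T_r\otimes\dots\otimes T_r$ is therefore $\sigma_{p,q}(\min_i\lambda_i)$.
\end{remark*}

In the forward range, the proof also gives the norm of $T_r$ beyond the critical parameter.

\begin{corollary}\label{cor-norm}
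Let $1<p<q<\infty$ and $0<r<1$. Let $x$ be the smallest positive root of
\[
x^{p-1}=U\big(U(x)^{q-1}\big),\qquad U(x)=\frac{rx+(1-r)(\lambda+\bl x)}{r+(1-r)(\lambda+\bl x)} .
\]
Then, for any point $\omega$ of mass $\lambda$,
\[
\|T_r\|_{L^p(\mu)\to L^q(\mu)}=\max\big\{1,\ \|T_rf_{\omega,x}\|_q/\|f_{\omega,x}\|_p\big\}.
\]
In particular, the norm depends on $\mu$ only through $\lambda$.
\end{corollary}

For uniform $\mu$ and $p\le2\le q$, a reduction of the norm to the family $f_{\omega,x}$, $0\le x\le1$, appears in matrix form in \cite[Proposition B.1]{Fang}.

\subsection{Negative parameters}
Let $\tau_{p,q}(\mu)$ be the largest $t\in[0,\theta]$ for which $T_{-t}$ is $(p,q)$-hypercontractive. Among the parameters $r\in[-\theta,1]$, the hypercontractive ones form the interval $[-\tau_{p,q}(\mu),\sigma_{p,q}(\mu)]$. Its left endpoint comes from the solutions of \eqref{eq-system} in which $x$ and $y$ lie on opposite sides of $1$.

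\begin{theorem}\label{thm-negative}
Let $(p,q)$ be admissible. The system \eqref{eq-system} has at most one solution with $-\theta<R(x,y)<0$. If it has one, then $\tau_{p,q}(\mu)=-R(x,y)$. Otherwise, $\tau_{p,q}(\mu)=\min\{\gamma,\theta\}$.
\end{theorem}

For conjugate exponents the answer is explicit.

\begin{corollary}\label{cor-explicit}
Let $\lambda<1/2$ and $L=\log(\bl/\lambda)$. Then
\[
\tau_{p,p^*}(\mu)=
\begin{cases}
\min\{p-1,\theta\},&1<p<2,\\[1mm]
\sinh\big((1/p-1)L\big)/\sinh(L/p),&0<p<1.
\end{cases}
\]
\end{corollary}

For example, the simple random walk on the complete graph with $n\ge3$ vertices is $T_{-1/(n-1)}$. For $1<p<2$, it is a contraction from $L^p$ to $L^{p^*}$ if and only if $p\ge n/(n-1)$.

\begin{remark*}
Our arguments use the positivity of $T_r$. We do not treat the forward inequality for $r<-\theta$ or for non-real $r$.
\end{remark*}

\subsection{Optimal constants for pairs of Bernoulli random variables}\label{sec-pairs}
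For any $\lambda\in(0,1)$, let $X_\lambda$ take the value $\bl$ with probability $\lambda$ and the value $-\lambda$ with probability $\bl$. Let $\kappa\in(0,1)$ be a second bias, $\bk=1-\kappa$, and consider
\[
K_r:\ a+bX_\lambda\longmapsto a+rbX_\kappa,\qquad 0\le r\le r_*:=\min\{\lambda/\kappa,\ \bl/\bk\}.
\]
Up to relabelling, every conditional expectation operator between two non-constant $\{0,1\}$-valued random variables has this form. Let $\sigma_{p,q}(\lambda,\kappa)$ be the largest $r\in[0,r_*]$ for which $K_r$ satisfies \eqref{eq-hyper}. The corresponding system is
\begin{equation}\label{eq-system2}
\left\{
\begin{aligned}
&\frac{M_p(\lambda,x)}{\lambda+\bl x}=\frac{M_q(\kappa,y)}{\kappa+\bk y},\\
&\lambda\bl\,\frac{(1-x)(1-x^{p-1})}{\lambda+\bl x^p}=\kappa\bk\,\frac{(1-y)(1-y^{q-1})}{\kappa+\bk y^q},
\end{aligned}
\right.
\end{equation}
again with $x,y\in(0,\infty)\setminus\{1\}$. Put
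\begin{gather*}
R_{\lambda,\kappa}(x,y)=\frac{(1-y)(\lambda+\bl x)}{(1-x)(\kappa+\bk y)},\qquad
\Gamma=\gamma\sqrt{\frac{\lambda\bl}{\kappa\bk}},\\
\Theta=(p-2)(1-2\lambda)-(q-2)(1-2\kappa)\Gamma .
\end{gather*}

\begin{theorem}\label{thm-pairs}
Let $(p,q)$ be admissible and $\lambda,\kappa\in(0,1)$. The system \eqref{eq-system2} has at most one solution with $0<R_{\lambda,\kappa}(x,y)<r_*$. If it has one, then
\[
\sigma_{p,q}(\lambda,\kappa)=R_{\lambda,\kappa}(x,y)<\Gamma .
\]
Otherwise, $\sigma_{p,q}(\lambda,\kappa)=\min\{\Gamma,r_*\}$. When $\Gamma<r_*$, such a solution exists if and only if $\Theta\ne0$, and then $x-1$ has the sign of $\Theta$.
\end{theorem}

In the language of information theory (see \cite{AG,AGKN}), this determines the forward and reverse hypercontractivity ribbon of every binary pair.

\subsection{Outlines for the proof of Theorem \ref{thm-main}}
As in \cite{CFHQW}, we reduce to one variable, derive the system, and prove uniqueness. The second step follows their argument. The first and third use different methods.

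\subsubsection{Reducing the space to two points}
Diaconis and Saloff-Coste \cite{DSC} and Wolff \cite{Wolff} bound the number of values of an extremizer by counting the roots of its Euler--Lagrange equation. We use this count too. By itself it leaves open how the mass is divided between the values, and in the reverse range it allows three values.

We therefore vary the masses as well, requiring only that the {\it smallest and largest} values have probability at least $\lambda$. A middle value can then be excluded by moving mass away from it. At the critical parameter, a comparison with the mean forces one of the two remaining masses to equal $\lambda$.

\subsubsection{Establishing the system of equations}
If the optimal constant is less than $\gamma$, compactness gives a nontrivial critical extremizer. The defect function and its derivative vanish there, and these two conditions are \eqref{eq-system}.

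\subsubsection{Uniqueness of the solution}
The proof in \cite{CFHQW} studies how a family of plane curves intersect. We fix $r$ instead. The critical points of the defect function are the fixed points of a composition of M\"obius maps and powers. In logarithmic coordinates this composition has negative Schwarzian derivative, so there are at most three critical points.

Any solution of the system accounts for all three: the constant function, the solution itself, and a point between them. The sign of the defect function is then known everywhere, and the solution must be the optimal one.

{\flushleft\bf Organization of the paper:}
Section~\ref{sec-prelim} contains the elementary tools. Section~\ref{sec-reduction} gives the reduction to two points, and Section~\ref{sec-system} derives the system. Section~\ref{sec-proof} deduces Theorem~\ref{thm-main} from a uniqueness statement, which is proved in Section~\ref{sec-unique}. Theorems~\ref{thm-negative} and~\ref{thm-pairs} are proved in Section~\ref{sec-other}, and the corollaries in the appendices.

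\section{Preliminaries}\label{sec-prelim}

Fix an admissible pair $(p,q)$. Let $\eps=\pm1$ be the common sign of $p-1$, $q-1$ and $q-p$.

\subsection{Power means}
For $s\in\mathbb{R}$ and $t>0$, put $L_s(t)=\int_1^tu^{s-1}\,du$. For $t\neq1$, this is strictly increasing in $s$. Also
\begin{equation}\label{eq-L}
\E L_s(f)=L_s(\|f\|_s),\qquad t^{-s}L_s(t)=-L_s(1/t).
\end{equation}
Recall that $\|f\|_s$ is strictly increasing in $s$ when $f>0$ is non-constant.

\begin{lemma}\label{lem-means}
Let $h\ne0$ be a real function of mean zero on a finite probability space.
\begin{enumerate}
\item The function $t\mapsto\eps\|1+th\|_q$ is strictly increasing for $t\ge0$, as long as $1+th>0$.
\item If $|h|\le1/2$, then, with an implied constant depending only on $s$,
\[
\log\|1+h\|_s=\frac{s-1}{2}\E h^2+\frac{(s-1)(s-2)}{6}\E h^3+O(\E h^4).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The function $t\mapsto\eps\E L_q(1+th)$ is strictly convex and has derivative zero at $t=0$. Since $L_q$ is increasing, (1) follows from \eqref{eq-L}. For (2), Taylor's formula gives the stated expansion for $\E L_s(1+h)=L_s(N)$, where $N=\|1+h\|_s\in[1/2,3/2]$. Finally, $\log N=L_s(N)+O(L_s(N)^2)$ and $(\E h^2)^2\le\E h^4$.
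\end{proof}

Define the {\it defect functional}
\[
D_r(f)=\eps\big(\log\|f\|_p-\log\|T_rf\|_q\big).
\]
It is unchanged when $f$ is multiplied by a positive constant, and it depends only on the law of $f$. For $r\in[-\theta,1]$ we have $|T_rf|\le T_r|f|$. Hence $T_r$ is hypercontractive if and only if $D_r(f)\ge0$ for all $f>0$. By Lemma~\ref{lem-means}, these $r$ form a closed interval that contains $0$ and is contained in $[-\gamma,\gamma]$.

\subsection{The Schwarzian derivative}
Zeros are always counted with multiplicity. By Rolle's theorem, if $F'$ has at most $k$ zeros on an interval, then $F$ has at most $k+1$.

For a smooth function $F$ with $F'\ne0$, let $SF=F'''/F'-\frac32(F''/F')^2$. This vanishes for M\"obius maps, equals $-1/2$ for the exponential function, and satisfies
\begin{equation}\label{eq-schwarz}
S(F\circ H)=(SF\circ H)\,H'^2+SH,\qquad \big(|F'|^{-1/2}\big)''=-\tfrac12\,|F'|^{-1/2}\,SF .
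\end{equation}
The use of $SF<0$ to control fixed points is classical in one-dimensional dynamics; see Singer \cite{Singer}.

\begin{lemma}\label{lem-schwarz}
Let $U,V$ be non-constant M\"obius maps with positive coefficients, and let $k,l$ be nonzero reals. Put $C(t)=\log V\big(U(e^t)^k\big)$. Then $lt-C(t)$ has at most three real zeros.
\end{lemma}

\begin{proof}
Write $U(x)=(a+bx)/(c+dx)$ and $A(t)=\log U(e^t)$. Then
\[
A'(t)=\frac{be^t}{a+be^t}-\frac{de^t}{c+de^t},
\]
so $0<|A'|<1$. Applying \eqref{eq-schwarz} to $\exp\circ A=U\circ\exp$ gives $SA=(A'^2-1)/2<0$. In the same way, $B(t)=\log V(e^t)$ has $SB<0$. Since $C=B\circ(kA)$, we get $C'\ne0$ and $SC<0$.

Thus $|C'|^{-1/2}$ has positive second derivative, and $|C'|^{-1/2}-|l|^{-1/2}$ has at most two zeros. So does $l-C'$, and Rolle's theorem finishes the proof.
\end{proof}

\section{Parameter reduction: from $\Omega$ to two points}\label{sec-reduction}

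In this section, $\lambda\in(0,1/2]$ and $-\theta<r<1$. If $p\le0$ and $f\ge0$ has a zero, we set $\|f\|_p=0$ and $D_r(f)=+\infty$.

\begin{proposition}\label{prop-reduction}
Suppose that $T_r$ is $(p,q)$-hypercontractive on the two-point space with masses $\lambda,\bl$. Let $f\ge0$ be a non-constant function on a finite probability space, whose smallest and largest values both have probability at least $\lambda$. Then $D_r(f)\ge0$. If $D_r(f)=0$, then $f$ is positive and takes exactly two values, with probabilities $\lambda$ and $\bl$.
\end{proposition}

\subsection{A compact class of laws}
Fix $n\ge2$. Let $\M$ be the set of probability measures $\nu=\sum_{i=1}^nw_i\delta_{a_i}$ with
\[
0\le a_1\le\dots\le a_n,\qquad w_i\ge0,\qquad w_1,w_n\ge\lambda,\qquad \sum_i w_ia_i=1 .
\]
These are the laws on $[0,\infty)$ of mean one, supported on at most $n$ points, whose extreme atoms have mass at least $\lambda$. The point mass $\delta_1$ belongs to $\M$ and has defect zero.

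Since $a_n\le1/\lambda$, the parameters $(w,a)$ range over a compact set. If $f$ has law $\nu\in\M$, then
\[
T_rf=1+r(f-1)\ge\min\{1-r,\ 1+r/\theta\}>0 .
\]
When $p\le0$, the bound $w_1\ge\lambda$ shows that $\|f\|_p\to0$ as $a_1\to0$. Hence, for all admissible exponents, $D_r(\nu)$ is a continuous function of $(r,w,a)$ with values in $(-\infty,+\infty]$. In particular, $D_r$ attains its minimum on $\M$.

\subsection{Minimizers have two atoms}\label{sec-two-atoms}
Let $r\ne0$, and suppose that $\nu\ne\delta_1$ minimizes $D_r$ on $\M$. List its distinct atoms as $a_1<\dots<a_k$, with masses $w_i>0$, and let $f$ have law $\nu$. If $p\le0$, then $a_1>0$, because $D_r(\nu)\le0$.

On the interval $I=\{t>0:1-r+rt>0\}$, define
\begin{equation}\label{eq-phi}
\varphi(t)=\eps\left(\frac{L_p(t)}{\E f^p}-\frac{L_q(1-r+rt)+ct}{\E(T_rf)^q}\right),\qquad c=(1-r)\E(T_rf)^{q-1}.
\end{equation}
This is the first variation of $D_r$ at $\nu$; the term $ct$ accounts for the change of $\E f$ inside $T_rf$. Indeed, differentiation gives the following two rules.
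\begin{itemize}
\item Moving the atom $a_i$ changes $D_r$ at the rate $w_i\varphi'(a_i)$.
\item Moving mass from $a_i$ to $a_j$ changes $D_r$ at the rate $\varphi(a_j)-\varphi(a_i)$.
\end{itemize}
After either move we rescale to mean one, which does not affect $D_r$.

\begin{lemma}\label{lem-phi}
The function $\varphi'$ has at most three zeros in $I$. If it has three distinct zeros $b_1<b_2<b_3$, then $\varphi'>0$ on $(b_1,b_2)$ and $\varphi'<0$ on $(b_2,b_3)$.
\end{lemma}

\begin{proof}
We have $\varphi''(t)=\alpha t^{p-2}-\beta(1-r+rt)^{q-2}$ with $\alpha,\beta>0$. So $\varphi''$ has the same signs and zeros as
\[
\ell(t)=\log(\alpha/\beta)+(p-2)\log t-(q-2)\log(1-r+rt).
\]
Here
\[
\ell'(t)=\frac{(p-2)(1-r)-(q-p)rt}{t(1-r+rt)} .
\]
The numerator is a non-constant affine function. Therefore $\varphi''$ has at most two zeros, and $\varphi'$ has at most three.

Three distinct zeros of $\varphi'$ are simple, so the signs of $\varphi''$ at $b_1,b_2,b_3$ alternate. We must exclude the pattern $(-,+,-)$. In that pattern, $\ell'$ is positive at some point of $I$ and negative at a later point. This forces $(q-p)r>0$ and $p>2$. We are then in the forward range with $r>0$, so $I=(0,\infty)$, and \eqref{eq-phi} gives $\varphi'(0^+)<0$. But $\varphi'>0$ just to the left of $b_1$. This produces a fourth zero, a contradiction.
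\end{proof}

\begin{lemma}\label{lem-two}
The minimizer $\nu$ has exactly two atoms, and both are positive.
\end{lemma}

\begin{proof}
Suppose that $a_1=0$, so that $p>0$. If $p<1$, then $\varphi'(0^+)=-\infty$. If $p>1$, then $\E(T_rf)^{q-1}\ge\lambda(1-r)^{q-1}$, and hence
\[
-\varphi'(0^+)\,\E(T_rf)^q=r(1-r)^{q-1}+c\ge\big(r+(1-r)\lambda\big)(1-r)^{q-1}>0,
\]
because $r>-\theta$. In both cases, moving $a_1$ to the right lowers $D_r$. Thus $a_1>0$.

Every atom can now be moved in both directions, so $\varphi'(a_i)=0$ for all $i$. By Lemma~\ref{lem-phi}, $k\le3$. If $k=3$, the same lemma gives $\varphi(a_2)>\varphi(a_1)$. The class $\M$ puts no lower bound on the mass of $a_2$, so moving a little mass from $a_2$ to $a_1$ lowers $D_r$ within $\M$. Therefore $k=2$.
\end{proof}

\subsection{The masses at the critical parameter}

\begin{lemma}\label{lem-mass}
If in addition $D_r(\nu)=0$, then one of the two atoms of $\nu$ has mass $\lambda$.
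\end{lemma}

\begin{proof}
Put $N=\|f\|_p=\|T_rf\|_q$. Since $f$ is non-constant and has mean one, $N\ne1$. By \eqref{eq-L} and \eqref{eq-phi},
\begin{equation}\label{eq-mean}
\E\varphi(f)-\varphi(1)=\eps\left(\frac{L_p(N)}{N^p}-\frac{L_q(N)}{N^q}\right)=\eps\big(L_q(1/N)-L_p(1/N)\big)>0 .
\end{equation}
Suppose that both masses exceed $\lambda$. Mass can then be moved in either direction, so $\varphi(a_1)=\varphi(a_2)$. By Rolle's theorem, $\varphi'$ has a third zero between $a_1$ and $a_2$. Lemma~\ref{lem-phi} now shows that $\varphi>\varphi(a_1)$ on $(a_1,a_2)$. This interval contains $1$, so $\varphi(1)>\E\varphi(f)$, contrary to \eqref{eq-mean}.
\end{proof}

\subsection{Proof of Proposition \ref{prop-reduction}}
Choose $n$ so that the law of $f/\E f$ lies in $\M$. We have $D_0>0$ on $\M\setminus\{\delta_1\}$, so we may assume $r\ne0$. It suffices to prove that $D_r\ge0$ on $\M$. A law of defect zero is then a minimizer, and Lemmas~\ref{lem-two} and~\ref{lem-mass} give the equality statement.

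Suppose that $D_r$ takes a negative value on $\M$. By Lemma~\ref{lem-means}(1) and continuity,
\[
\{t\in[0,1]:D_{tr}\ge0\text{ on }\M\}=[0,t_0]\quad\text{with } t_0<1 .
\]
Fix $t'\in(t_0,1)$. The hypothesis implies $|r|\le\gamma$, so $|t'r|<\gamma$. By Lemma~\ref{lem-means}(2), there is $\eta>0$ such that $D_{t'r}\ge0$ for every law in $\M$ supported in $[1-\eta,1+\eta]$.

Choose $t_j\downarrow t_0$ with $t_j\le t'$, and $\nu_j\in\M$ with $D_{t_jr}(\nu_j)<0$. Then $D_{t'r}(\nu_j)<0$. Hence an extreme atom of $\nu_j$, of mass at least $\lambda$, is at distance more than $\eta$ from $1$. Along a subsequence, the parameters of $\nu_j$ converge to those of a law $\nu\ne\delta_1$ with $D_{t_0r}(\nu)\le0$.

It follows that $t_0>0$, and that $\nu$ minimizes $D_{t_0r}$ with value zero. By Lemmas~\ref{lem-two} and~\ref{lem-mass}, $\nu$ is the law of a positive function on the two-point space with masses $\lambda,\bl$. Lemma~\ref{lem-means}(1) gives $D_r(\nu)<D_{t_0r}(\nu)=0$, which contradicts the hypothesis. \qed

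\section{Establishing the equation-system}\label{sec-system}

We work with two arbitrary biases $\lambda,\kappa\in(0,1)$, in the notation of \S\ref{sec-pairs}, and write $\sigma=\sigma_{p,q}(\lambda,\kappa)$. The positive functions of mean one are $1+\rho X_\lambda$ with $\rho\in J:=(-1/\bl,1/\lambda)$. Define the {\it defect function}
\[
G(r,\rho)=\eps\big(\log\|1+\rho X_\lambda\|_p-\log\|1+r\rho X_\kappa\|_q\big),\qquad (r,\rho)\in[0,r_*]\times J .
\]
For $\rho\neq0$, it is positive at $r=0$ and strictly decreasing in $r$. Since $K_r$ preserves positivity, $G(r,\cdot)\ge0$ if and only if $r\le\sigma$.

We have $\E X_\lambda^2=\lambda\bl$ and $\E X_\lambda^3=\lambda\bl(1-2\lambda)$. Lemma~\ref{lem-means}(2) therefore gives
\begin{align}
G(r,\rho)&=\tfrac12|q-1|\kappa\bk\,(\Gamma^2-r^2)\rho^2+O(\rho^3),\label{eq-second}\\
G(\Gamma,\rho)&=\tfrac16|p-1|\lambda\bl\,\Theta\rho^3+O(\rho^4)\qquad\text{if }\Gamma\le r_*.\label{eq-third}
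\end{align}
In particular, $\sigma\le\min\{\Gamma,r_*\}$.

\subsection{The derivative of the defect function}
Introduce $x$ and $t$ by
\begin{equation}\label{eq-change}
\rho=\frac{1-x}{\lambda+\bl x},\qquad x=e^t .
\end{equation}
Then $t\mapsto\rho$ is a decreasing diffeomorphism from $\mathbb{R}$ onto $J$ that fixes $0$. The two values of $1+\rho X_\lambda$ are $(1,x)/(\lambda+\bl x)$.

For $0\le r<r_*$, the four numbers
\[
P_{11}=\lambda\kappa+r\kappa\bk,\quad P_{10}=\lambda\bk-r\kappa\bk,\quad
P_{01}=\bl\kappa-r\kappa\bk,\quad P_{00}=\bl\bk+r\kappa\bk
\]
are positive. The operator $K_r$ sends $f=(1,x)$ to
\[
K_rf=\big((P_{11}+P_{01}x)/\kappa,\ (P_{10}+P_{00}x)/\bk\big).
\]
Put
\[
U(x)=\frac{\kappa}{\bk}\cdot\frac{P_{10}+P_{00}x}{P_{11}+P_{01}x},\qquad
V(x)=\frac{\lambda}{\bl}\cdot\frac{P_{01}+P_{00}x}{P_{11}+P_{10}x},
\]
and $C(t)=\log V\big(U(e^t)^{q-1}\big)$.

\begin{lemma}\label{lem-derivative}
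For $0\le r<r_*$, the derivative $\partial_tG$ is the product of $\eps\big((p-1)t-C(t)\big)$ and a smooth positive function of $t$. Moreover, for each $r_0<r_*$ there is a compact interval $J_0\subset J$ containing $0$ such that
\begin{equation}\label{eq-ends}
\rho\,\partial_\rho G(r,\rho)>0\qquad\text{for } 0\le r\le r_0,\ \rho\in J\setminus J_0 .
\end{equation}
\end{lemma}

\begin{proof}
By homogeneity, $\eps G=\log\|f\|_p-\log\|K_rf\|_q$ with $f=(1,x)$. Write $u=U(x)^{q-1}$ and $z=V(u)=e^{C(t)}$. Then
\[
\frac{d}{dx}\log\|K_rf\|_q=\frac{P_{01}+P_{00}u}{(P_{11}+P_{10}u)+x(P_{01}+P_{00}u)}=\frac{\bl z}{\lambda+\bl xz}.
\]
Consequently,
\[
\eps\,\partial_xG=\frac{\bl x^{p-1}}{\lambda+\bl x^p}-\frac{\bl z}{\lambda+\bl xz}
=\frac{\lambda\bl\,(x^{p-1}-z)}{(\lambda+\bl x^p)(\lambda+\bl xz)} .
\]
The first assertion follows, since $(e^a-e^b)/(a-b)$ extends to a smooth positive function on $\mathbb{R}^2$.

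For $r\in[0,r_0]$, the $P_{ij}$ are bounded away from zero, so $C$ is bounded uniformly in $r$ and $t$. As $\eps(p-1)>0$, we get $t\,\partial_tG>0$ for all large $|t|$, uniformly in $r$. This is \eqref{eq-ends}.
\end{proof}

\subsection{Existence of a nontrivial critical extremizer}
Consider the conditions
\begin{equation}\label{eq-double}
G(r,\rho)=\partial_\rho G(r,\rho)=0,\qquad 0<r<r_*,\quad \rho\in J\setminus\{0\}.
\end{equation}
The next proposition adapts the compactness argument of \cite[\S4]{CFHQW}.

\begin{proposition}\label{prop-existence}
If $\sigma<\min\{\Gamma,r_*\}$, then \eqref{eq-double} has a solution with $r=\sigma$.
\end{proposition}

\begin{proof}
Fix $r_0$ with $\sigma<r_0<\min\{\Gamma,r_*\}$. By \eqref{eq-second}, there is $\eta>0$ such that $G(r,\rho)\ge G(r_0,\rho)\ge0$ for $|\rho|\le\eta$ and $r\le r_0$.

Let $r_j\downarrow\sigma$ with $\sigma<r_j\le r_0$. By \eqref{eq-ends}, $G(r_j,\cdot)$ attains its minimum at some $\rho_j\in J_0$. This minimum is negative, so $|\rho_j|>\eta$. A limit point $\rho_0$ satisfies $\rho_0\ne0$ and $G(\sigma,\rho_0)\le0$. Hence $\sigma>0$. Since $G(\sigma,\cdot)\ge0$, the point $\rho_0$ is an interior minimum with value zero.
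\end{proof}

\subsection{Derivation of the extremal system}

\begin{lemma}\label{lem-system}
The substitution
\[
\rho=\frac{1-x}{\lambda+\bl x},\qquad r\rho=\frac{1-y}{\kappa+\bk y}
\]
is a bijection between the solutions of \eqref{eq-double} and the solutions of \eqref{eq-system2} with $0<R_{\lambda,\kappa}(x,y)<r_*$. Under it, $r=R_{\lambda,\kappa}(x,y)$.
\end{lemma}

\begin{proof}
The values of $f=1+\rho X_\lambda$ are $(1,x)/(\lambda+\bl x)$, and those of $1+r\rho X_\kappa$ are $(1,y)/(\kappa+\bk y)$. So $G=0$ is the first equation of \eqref{eq-system2}. Next,
\[
\rho\,\partial_\rho\log\|f\|_p=\frac{\E[(f-\E f)f^{p-1}]}{\E f^p}=\lambda\bl\,\frac{(1-x)(1-x^{p-1})}{\lambda+\bl x^p}.
\]
The same computation applies to $\log\|1+r\rho X_\kappa\|_q$. Thus $\rho\,\partial_\rho G=0$ is the second equation.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}

We use the following statement, in the notation of Section~\ref{sec-system}. It is proved in Section~\ref{sec-unique}.

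\begin{proposition}\label{prop-unique}
\leavevmode
\begin{enumerate}
\item The conditions \eqref{eq-double} have at most one solution $(r,\rho_0)$, and it satisfies $r=\sigma<\Gamma$.
\item If $\Gamma<r_*$, then a solution exists if and only if $\Theta\ne0$. In that case, $\Theta\rho_0<0$.
\end{enumerate}
\end{proposition}

\subsection{Dependence on the least atom}
Let $\omega$ be a point of mass $\lambda$. The functions that are constant off $\omega$ form a copy of the two-point space, and $T_r$ preserves them. So $\sigma_{p,q}(\mu)\le\sigma_{p,q}(\lambda)$. Every value of a function on $\Omega$ has probability at least $\lambda$. Hence Proposition~\ref{prop-reduction}, with $r=\sigma_{p,q}(\lambda)\le\gamma<1$, gives the opposite inequality.

\subsection{The constant and the extremizers}
Take $\kappa=\lambda$. Then $r_*=1$, $\Gamma=\gamma<1$, $\sigma=\sigma_{p,q}(\lambda)$, and \eqref{eq-system2} is \eqref{eq-system}.

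A solution of \eqref{eq-system} lies in $Q$ if and only if $R=R(x,y)>0$. In that case $R<1$. To see this, let $\rho$ be given by \eqref{eq-change}. The function $1+R\rho X_\lambda$ is positive, being a positive multiple of $(1,y)$. If $R\ge1$, Lemma~\ref{lem-means}(1) would give
\[
\eps\|1+R\rho X_\lambda\|_q\ge\eps\|1+\rho X_\lambda\|_q>\eps\|1+\rho X_\lambda\|_p,
\]
contrary to the first equation. By Lemma~\ref{lem-system}, the solutions in $Q$ thus correspond exactly to the solutions of \eqref{eq-double}.

For $\kappa=\lambda$ we have the factorization
\[
\Theta=-(1-2\lambda)(1-\gamma)\Big(1+\eps\sqrt{(p-1)(q-1)}\Big).
\]
It vanishes exactly in case (1) of the theorem. There, Proposition~\ref{prop-unique} shows that no solution exists, and Proposition~\ref{prop-existence} gives $\sigma=\gamma$.

In case (2), Proposition~\ref{prop-unique} gives exactly one solution, with $\sigma=R(x,y)<\gamma$. Both $x-1$ and $y-1$ have the sign of $\Theta$. This sign is positive exactly when $p<1$ and $(1-p)(1-q)>1$. The functions $f_{\omega,x}$ are extremizers by the first equation of the system.

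Conversely, let $f$ be a nontrivial critical extremizer on $\Omega$. In the forward range,
\[
\|f\|_p=\|T_\sigma f\|_q\le\|T_\sigma|f|\|_q\le\|f\|_p,
\]
so $|T_\sigma f|=T_\sigma|f|$. All matrix entries of $T_\sigma$ are positive, so $f$ is a scalar multiple of $|f|$. In both ranges we may therefore assume that $f\ge0$ and $\E f=1$.

By Proposition~\ref{prop-reduction}, $f$ is positive and has two level sets, one of mass $\lambda$. That set is a single point $\omega$. Thus $f=1+\rho(\mathbf 1_{\{\omega\}}-\lambda)$ with $\rho\in J\setminus\{0\}$ and $G(\sigma,\rho)=0$. Since $G(\sigma,\cdot)\ge0$, the pair $(\sigma,\rho)$ solves \eqref{eq-double}. This is impossible in case (1). In case (2), it makes $f$ a multiple of $f_{\omega,x}$.

\subsection{Strict monotonicity}
Let $\lambda<\lambda'\le1/2$, with $(p,q)$ as in part (3), and put $r=\sigma_{p,q}(\lambda)$. By part (2), $r<\gamma$. Proposition~\ref{prop-reduction} shows that $D_r(f)>0$ for every non-constant $f>0$ on the two-point space with masses $\lambda',1-\lambda'$. Hence $\sigma_{p,q}(\lambda')\ge r$. If equality held, then $\sigma_{p,q}(\lambda')<\gamma$, and part (2) would give such an $f$ with $D_r(f)=0$. Therefore $\sigma_{p,q}(\lambda')>r$. \qed

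\section{Uniqueness of the solution}\label{sec-unique}

\begin{lemma}\label{lem-three}
For $0<r<r_*$, the function $\partial_\rho G(r,\cdot)$ has at most three zeros in $J$.
\end{lemma}

\begin{proof}
The maps $U$ and $V$ have positive coefficients. They are non-constant, because $P_{11}P_{00}-P_{10}P_{01}=r\kappa\bk>0$. Apply Lemma~\ref{lem-schwarz} with $k=q-1$ and $l=p-1$, and then Lemma~\ref{lem-derivative}. The change of variable \eqref{eq-change} preserves multiplicities.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-unique}]
(1) Let $(r,\rho_0)$ solve \eqref{eq-double}. Both $G(r,\cdot)$ and its derivative vanish at $0$ and at $\rho_0$. By Rolle's theorem, the derivative has a further zero strictly between these points. By Lemma~\ref{lem-three}, these three zeros are simple and there are no others. In view of \eqref{eq-ends}, the signs of $\partial_\rho G(r,\cdot)$ from left to right are $-,+,-,+$.

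It follows that $G(r,\cdot)\ge0$ on $J$, with equality only at $0$ and $\rho_0$. In particular, $r\le\sigma$. Since $G(r',\rho_0)<0$ for $r'>r$, we have $r=\sigma$. The point $\rho_0$ is then determined as the only nonzero root of $G(\sigma,\cdot)$. Finally, $0$ is a simple zero of $\partial_\rho G(\sigma,\cdot)$, so \eqref{eq-second} gives $\sigma\ne\Gamma$. Hence $\sigma<\Gamma$.

(2) Let $\Gamma<r_*$, and suppose first that $\Theta=0$. By \eqref{eq-third}, $\partial_\rho G(\Gamma,\cdot)$ vanishes to order at least three at $0$, so it has no other zero. By \eqref{eq-ends}, it has the sign of $\rho$. Thus $G(\Gamma,\cdot)\ge0$ and $\sigma=\Gamma$. By (1), there is no solution.

Suppose now that $\Theta\ne0$. By \eqref{eq-third}, $G(\Gamma,\cdot)$ takes negative values, so $\sigma<\Gamma$. Proposition~\ref{prop-existence} gives a solution $(\sigma,\rho_0)$, and
\[
G(\Gamma,\rho_0)<G(\sigma,\rho_0)=0 .
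\]
If $\Theta>0$, then $\partial_\rho G(\Gamma,\cdot)$ has a double zero at $0$ and is positive on both sides of it. By \eqref{eq-ends}, it has another zero to the left of $0$. Lemma~\ref{lem-three} then leaves no zero to the right of $0$. So $G(\Gamma,\rho)>0$ for all $\rho>0$, and therefore $\rho_0<0$. If $\Theta<0$, the same argument with the two sides exchanged gives $\rho_0>0$.
\end{proof}

\section{Two biases and negative parameters: Proofs of Theorems \ref{thm-negative} and \ref{thm-pairs}}\label{sec-other}

\begin{proof}[Proof of Theorem \ref{thm-pairs}]
By Lemma~\ref{lem-system}, the solutions in question correspond to those of \eqref{eq-double}, and $x-1$ has the sign of $-\rho$. If there is none, Proposition~\ref{prop-existence} gives $\sigma=\min\{\Gamma,r_*\}$. All other assertions are contained in Proposition~\ref{prop-unique}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-negative}]
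Let $0\le t<\theta$. By Proposition~\ref{prop-reduction}, $T_{-t}$ is hypercontractive on $\Omega$ if and only if it is hypercontractive on the two-point space with masses $\lambda,\bl$. The hypercontractive parameters form closed intervals, so this also holds for $t=\theta$. Since $-X_\lambda$ has the law of $X_{1-\lambda}$, we obtain
\[
\tau_{p,q}(\mu)=\sigma_{p,q}(\lambda,1-\lambda).
\]
For $\kappa=1-\lambda$ we have $r_*=\theta$ and $\Gamma=\gamma$. Replacing $y$ by $1/y$ turns \eqref{eq-system2} into \eqref{eq-system}, and $R_{\lambda,1-\lambda}(x,1/y)=-R(x,y)$. The result now follows from Theorem~\ref{thm-pairs}.
\end{proof}

\appendix

\section{Proof of Corollary \ref{cor-norm}}

The formula is clear if the norm equals $1$, so assume that it is larger. Take $n=|\Omega|$, and let $\nu$ minimize $D_r$ on $\M$. Then $D_r(\nu)<0$, and the norm is at most $e^{-D_r(\nu)}$. By Lemma~\ref{lem-two}, $\nu$ has two atoms $0<a_1<a_2$, and both are zeros of $\varphi'$.

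Since $r>0$ and $q>p>1$, the function $\varphi'$ is negative near $0$ and near $\infty$. Its number of zeros is therefore even. By Lemma~\ref{lem-phi}, it has only the two simple zeros $a_1,a_2$, and it is positive between them. So $\varphi(a_1)<\varphi(a_2)$, and moving mass from $a_2$ to $a_1$ lowers $D_r$. Hence $a_2$ has mass exactly $\lambda$.

Thus $\nu$ is the law of a multiple of $f_{\omega,x}$ with $x=a_1/a_2<1$, and the norm is attained at $f_{\omega,x}$. Now apply Lemma~\ref{lem-derivative} with $\kappa=\lambda$. In this case $V=U$, and $U$ is the map in the statement. So the roots of $x^{p-1}=U(U(x)^{q-1})$ correspond to the critical points of $G(r,\cdot)$, and they include $x$ and $1$.

If there were a root smaller than $x$, then $x$ would be the middle one of three critical points. By Lemma~\ref{lem-three} and \eqref{eq-ends}, it would be a strict local maximum of $G(r,\cdot)$. But it is a minimum, so $x$ is the smallest root. \qed

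\section{The explicit formulas for $\tau_{p,p^*}(\mu)$}

\begin{proof}[Proof of Corollary \ref{cor-explicit}]
Let $q=p^*$, so that $\gamma=|p-1|$.

Suppose that $1<p<2$. For $\kappa=1-\lambda$ we have
\[
\Theta=(1-2\lambda)\big((p-2)+(q-2)(p-1)\big)=0 .
\]
If $p-1<\theta$, Theorem~\ref{thm-pairs} gives $\tau_{p,p^*}(\mu)=\sigma_{p,p^*}(\lambda,1-\lambda)=p-1$. If $p-1\ge\theta$, let $0<t<\theta$ and $s=1+t<p$. The case just proved gives
\[
\|T_{-t}f\|_{p^*}\le\|T_{-t}f\|_{s^*}\le\|f\|_s\le\|f\|_p .
\]
Letting $t\to\theta$, we get $\tau_{p,p^*}(\mu)=\theta$.

Suppose that $0<p<1$. We use the pair $x=\theta^{2/p}$, $y=\theta^{2/q}$, which in the forward range underlies the formula for $\sigma_{p,p^*}(\lambda)$ in \cite{CFHQW}. It satisfies
\[
x^{p-1}=y,\qquad y^{q-1}=x,\qquad \lambda+\bl x^p=\lambda+\bl y^q=\theta .
\]
So the second equation of \eqref{eq-system} holds, and both sides of the first equal $\big(\bl(\theta^{1/p}+\theta^{1/q})\big)^{-1}$. Since $\theta=e^{-L}$,
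\[
R(x,y)=\frac{(1-\theta^{2/q})\,\theta^{1/p}}{(1-\theta^{2/p})\,\theta^{1/q}}=-\frac{\sinh(L/p-L)}{\sinh(L/p)} .
\]
For $z>L$ we have $0<\sinh(z-L)<e^{-L}\sinh z$. Hence $-\theta<R(x,y)<0$, and Theorem~\ref{thm-negative} applies.
\end{proof}

\end{document}
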